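\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\,\ }

\title{Crossings at Criticality in High-Dimensional Fractal Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Mandelbrot's fractal percolation in $[0,1]^d$, with each cube
divided into $N^d$ subcubes. Broman and Camia conjectured that crossings of
the unit cube appear at the same critical value as connected components
larger than one point. It is also conjectured that the crossing probability
is positive at its critical value. Both statements are known for $d=2$ and,
in each higher dimension, for sufficiently large $N$.

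We prove both conjectures for every $N\geq2$ in all dimensions above an
absolute constant. Consequently they hold for all but finitely many pairs
$(N,d)$.
\end{abstract}

\section{Introduction}

A random fractal obtained by deleting pieces of space on all scales can
change its topology abruptly as the rate of deletion varies. The basic
example is Mandelbrot's fractal percolation~\cite{M}. A cube is divided into
$N^d$ equal subcubes, each is kept with probability $p$, and the same is done
inside every surviving subcube, indefinitely.

In the plane, Chayes, Chayes and Durrett~\cite{CCD} found a single,
discontinuous connectivity transition (see also~\cite{DM}). Below the
critical value the limiting set is totally disconnected, while at the
critical value it already joins opposite sides of the square with positive
probability. Their proof joins crossings together using planarity, and the
extension of their theorem to $d\geq3$ has remained open.

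Chayes, Chayes, Grannan and Swindle~\cite{CCGS} obtained a discontinuity in
three dimensions for crossings of a $2\times2\times1$ box in the short
direction. Broman and Camia~\cite{BC10} proved that, for all $N$ and $d$,
components larger than one point are present at their own threshold. For
crossings of the cube, they proved the discontinuity~\cite{BC08} and the
equality of the two thresholds~\cite{BC10} when $N\geq N_0(d)$. Both
statements are conjectured for all $N$ and $d$ in \cite[Section~4]{BC10},
and the equality is Conjecture~7.2 of the survey~\cite{KT}. These results
leave undecided the small values of $N$ in every dimension $d\geq3$.

In this paper we show that there is a dimension $d_0$ from which on both
conjectures hold with no restriction on $N$. Only finitely many pairs $(N,d)$
can therefore be exceptions. The results are stated in
Section~\ref{sec-main} and proved in Section~\ref{sec-proofs}.

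\subsection{Outline of the Argument}

Two cubes can be connected through a common face of high codimension, a fact
that also governs the large-$N$ limit of the model~\cite{FG}. In high
dimensions such faces give a cube exponentially many neighbors. We use them
to construct crossings for $p\geq e^{-(L-o(1))d}$, with an explicit
constant $L$.

Now suppose that nontrivial components exist but no cube is ever crossed.
A connection then cannot enter a cube through one face and leave through the
opposite one. We find the smallest $k$ such that faces of codimension at most
$k$ suffice to make long connections, and follow one passage through a face
of codimension exactly $k$ down through all scales. At every scale the
passage requires four cubes in a constrained position, apart from a
degenerate case with three. Counting these configurations, and also long
paths on a single scale, gives $p\geq\frac12e^{-Ud}$. For every $N$ we obtain
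$U<L$, a contradiction when $d$ is large. The gap is exponential, so no
analysis of the critical window is needed.

The idea that a lack of crossings forces $p$ to be too large is due to Broman
and Camia~\cite{BC08,BC10}. They implement it by comparison with a diminished
lattice percolation, which is accurate as $N\to\infty$. For bounded $N$ we
replace that comparison by the count across scales. Our construction uses the
second moment method for a random path, which goes back to Kesten's argument
in~\cite{CD}. Ding, Gwynne and Zhuang~\cite{DGZ} applied this method to
successively refined paths, and proved that the critical value for $N=2$
tends to zero as $d\to\infty$. The property of the random path that we use is
that it is \emph{spread}, in the sense of~\cite{FKNP}.

\section{Definitions and Main Results} \label{sec-main}

Fix integers $N,d\geq2$ and $0<p<1$. The cubes of \emph{level} $n$ are the
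$N^{nd}$ closed cubes of side $N^{-n}$ that tile $[0,1]^d$. Each cube of
level at least one is \emph{open} with probability $p$, independently. A cube
is \emph{retained} if it and all its ancestors of level at least one are
open. Let $\C^n$ be the union of the retained cubes of level $n$, and let
$\C=\bigcap_n\C^n$.

Write $\theta(p)=\theta_{N,d}(p)$ for the probability that a connected
component of $\C$ meets both $\{0\}\times[0,1]^{d-1}$ and
$\{1\}\times[0,1]^{d-1}$. This is a nondecreasing function of $p$. The two
critical values are
\begin{align*}
p_c(N,d)&=\inf\{p:\theta(p)>0\},\\
\tilde p_c(N,d)&=\sup\{p:\C\text{ is a.s.\ totally disconnected}\}.
\end{align*}

\begin{theorem} \label{main}
There exists $d_0$ such that, for all $d\geq d_0$, all $N\geq2$ and all
$0<p<1$, either $\C$ is a.s.\ totally disconnected or $\theta_{N,d}(p)>0$.
\end{theorem}

\begin{corollary} \label{cor}
For all $d\geq d_0$ and all $N\geq2$,
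\[
p_c(N,d)=\tilde p_c(N,d)\qquad\text{and}\qquad
\theta_{N,d}\bigl(p_c(N,d)\bigr)>0 .
\]
In particular, $\theta_{N,d}$ is discontinuous at $p_c(N,d)$. The same
conclusions hold for all but finitely many pairs $(N,d)$ with $N,d\geq2$.
\end{corollary}

\noindent{\bf Remark}\,\ The corollary falls short of the full conjectures.
The finitely many pairs that it leaves open include small values of $N$ in
dimension three. We have not tried to optimize $d_0$, and the value given by
the proof is very large.

\section{Proofs} \label{sec-proofs}

\subsection{Proofs of the Main Results}

Theorem~\ref{main} follows from two lemmas, whose proofs are postponed to
Sections~\ref{sec-nec} and~\ref{sec-suf}. All logarithms are natural. Put
\[
R_N(w)=2(w+1)^2+(N-2)(w+2)^2,\qquad a(w)=\tfrac13\log(w^3+6w^2+8w+2).
\]

\begin{lemma} \label{nec}
Let $N,d\geq2$. Suppose that $\theta(p)=0$ and that $\C$ is not a.s.\ totally
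disconnected. Define $\kappa$ by $2p=e^{-\kappa d}$. Then there exists
$\alpha\in[0,1]$ such that
\begin{align}
2\kappa&\leq\alpha\log N, \label{n1}\\
4\kappa&\leq2\log w+\alpha\log\bigl(R_N(w)/w^4\bigr)
&&\text{for all }w\geq2, \label{n2}\\
\kappa&\leq a(w)-\alpha\log w&&\text{for all }w\geq1. \label{n3}
\end{align}
\end{lemma}

For the second lemma, let $\psi(x)=-x\log x$ and
\[
g(\beta,u)=-u\log q+\beta\,\psi(1-q)+(1-\beta)\,\psi(1-2q),
\qquad q=\frac{u}{2-\beta}.
\]
Given an integer $M\geq2$ and $\varphi,r\in(0,\frac12]$, set
\[
s=\frac{\varphi(1-r)}{1-\varphi},\qquad
b=\begin{cases}1&\text{if }M=2,\\
\varphi(1-r)+2(1-\varphi)/M&\text{if }M\geq3.\end{cases}
\]
Call $(M,\varphi,r)$ \emph{admissible} if $s/(2-2/M)<\frac13$ and
$\varphi/(2-b)<\frac13$, and if in addition $r\leq\frac13$ when $M=3$.
For such a triple define
\[
g_0=(1-\varphi)\log M,\qquad g_2=g(b,\varphi),
\]
\[
g_1=\varphi\bigl(\psi(r)+\psi(1-r)\bigr)+(1-\varphi)\,g(2/M,s),
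\]
\[
L=\min\Bigl\{\frac{g_0}{2},\ \frac{g_0}{4}+\frac{g_1}{2},\ g_2\Bigr\}.
\]

\begin{lemma} \label{suf}
Let $(M,\varphi,r)$ be admissible and let $0<\kappa<L$. There exists $d_1$
such that $\theta_{N,d}(e^{-\kappa d})\geq\frac12$ for all $d\geq d_1$ and all
$N\geq M$.
\end{lemma}

\head{Proof of Theorem~\ref{main}}
Suppose that both alternatives fail, and let $\kappa$ and $\alpha$ be as in
Lemma~\ref{nec}. Inequalities (\ref{n1}) and (\ref{n2}) remain true if $N$ is
replaced by any $N'\geq N$. We eliminate $\alpha$ in two ways. If $w\geq2$ and
$R_{N'}(w)\leq w^4$, then (\ref{n1}) and (\ref{n2}) give
\begin{equation} \label{u1}
\kappa\leq\frac{\log N'\,\log w}{2\log N'+\log(w^4/R_{N'}(w))}.
\end{equation}
Next, (\ref{n2}) at $w=2$ reads $4\kappa\leq\log4+\alpha\Lambda$, where
$\Lambda=\log(N'-\frac78)$. Combining this with (\ref{n3}) gives, for $w\geq1$,
\begin{equation} \label{u2}
\kappa\leq\frac{\Lambda\,a(w)+\log4\,\log w}{\Lambda+4\log w}.
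\end{equation}
At $w=1$ the right side is $\frac13\log17$, whatever the value of $N'$.

Each row of the following table covers a range $M\leq N\leq N'$ and specifies
an admissible triple $(M,\varphi,r)$. The entries for $g_0,g_1,g_2$ and $L$
are lower bounds, found by substitution in the definitions. The entry $U$ is
an upper bound for the right side of (\ref{u1}) in the first seven rows, where
$R_{N'}(w)\leq w^4$, and for the right side of (\ref{u2}) in the others.

\begin{center}\small
\begin{tabular}{c|cc|ccc|c||c|c}
$N$&$\varphi$&$r$&$g_0$&$g_1$&$g_2$&$L$&$w$&$U$\\ \hline
2&0.095&0.095&0.6272&0.3139&0.3139&0.3136&8&0.3123\\
3&0.154&0.12&0.929&0.466&0.468&0.464&6&0.461\\
4&0.20&0.15&1.109&0.564&0.568&0.554&4&0.547\\
5&0.23&0.15&1.239&0.622&0.628&0.619&4&0.603\\
6&0.26&0.20&1.325&0.672&0.681&0.662&4&0.644\\
7&0.28&0.20&1.401&0.703&0.713&0.700&4&0.675\\
8--9&0.30&0.20&1.455&0.730&0.742&0.727&4.3&0.726\\ \hline
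10--11&0.33&0.20&1.542&0.765&0.782&0.768&4&0.762\\
12--14&0.35&0.25&1.615&0.790&0.810&0.798&3&0.795\\
15--19&0.37&0.25&1.706&0.810&0.832&0.831&3&0.828\\
20--27&0.40&0.30&1.797&0.835&0.865&0.865&2.5&0.862\\
28--39&0.44&0.35&1.866&0.858&0.899&0.895&2&0.891\\
40--63&0.47&0.40&1.955&0.869&0.923&0.923&2&0.920\\
$\geq64$&0.50&0.50&2.079&0.861&0.953&0.950&1&0.945
\end{tabular}
\end{center}

In every row $U<L$, so we may fix $\kappa_1\in(U,L)$. If $d$ is large enough,
depending only on the row, then
$p\geq\frac12e^{-Ud}\geq e^{-\kappa_1d}$, and Lemma~\ref{suf} gives
$\theta(p)\geq\frac12$. This contradicts $\theta(p)=0$. There are finitely
many rows, so one $d_0$ serves for all $N$. \fbox{}

\head{Proof of Corollary~\ref{cor}}
By \cite[Theorem~4.1]{BC10}, for all $N,d\geq2$ we have $0<\tilde p_c<1$, and
at $p=\tilde p_c$ the set $\C$ has a component larger than one point with
positive probability. For $d\geq d_0$, Theorem~\ref{main} therefore gives
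$\theta(\tilde p_c)>0$. Since $\theta(p)=0$ for $p<\tilde p_c$, both
conclusions follow.

For each of the finitely many $d<d_0$, there is $N_0(d)$ such that all
$N\geq N_0(d)$ satisfy $p_c=\tilde p_c$ \cite[Theorems~4.1 and~4.3]{BC10} and
$\theta(p_c)>0$ \cite[Theorem~1.1]{BC08}. This proves the last
assertion. \fbox{}

\subsection{Components Without Crossings} \label{sec-nec}

We identify a cube of level $n$ with its index in $\{1,\ldots,N^n\}^d$, and
measure distances in the maximum norm. Two cubes of the same level
\emph{touch} if their indices differ by at most one in every coordinate.
Distinct cubes that touch are \emph{neighbors}, and their \emph{order} is the
number of coordinates in which their indices differ.

A \emph{$k$-walk} is a finite sequence of retained cubes of one level in which
consecutive cubes are neighbors of order at most $k$. It may revisit cubes,
and it may consist of a single cube. Its diameter is that of the union of its
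cubes. Its \emph{projection} to a coarser level is obtained by replacing each
cube by its ancestor and suppressing consecutive repetitions. If two cubes
differ in a coordinate, so do their descendants. Hence projections of
$k$-walks are $k$-walks.

A walk $(Q_t)$ is \emph{bent} if $Q_{t-1}$ touches $Q_{t+1}$ whenever both are
defined.

\head{Proof of Lemma~\ref{nec}}
The largest diameter of a $k$-walk of level $n$ is nonincreasing in $n$. Let
$D_k$ be its limit, with $D_k=0$ if $\C$ is empty. We have $D_0=0$, and
$D_d>0$ whenever $\C$ has a component larger than one point. From now on,
$k\geq1$ is the least integer with $\PP(D_k>0)>0$, and $\alpha=1-k/d$.

A decreasing intersection of compact sets, each containing a connected set
that joins two given faces, again contains such a set. Thus $\theta(p)=0$,
together with scaling and symmetry, implies that almost surely:
\begin{itemize}
\item[(a)] for every cube $Q$ and all sufficiently large $m$, no $d$-walk of
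level $m$ inside $Q$ meets two opposite faces of $Q$.
\end{itemize}
Since $D_{k-1}=0$ a.s., we can fix $\delta>0$ and $n_0\geq1$ such that the
following also holds with positive probability:
\begin{itemize}
\item[(b)] $D_k\geq\delta$, and every $(k-1)$-walk of level $n_0$ has diameter
less than $\delta/3$.
\end{itemize}
We work on the event that (a) and (b) hold.

Given $n>n_0$, choose $m>n$ large enough for (a) to apply to all cubes of
level at most $n$. Take a $k$-walk of level $m$ whose first and last cubes
contain two points at distance at least $\delta$. Let $\pi_j$ be its
projection to level $j$. Then $\pi_j$ is bent for every $j\leq n$. Indeed, if
$Q_{t-1}$ and $Q_{t+1}$ differed by two in some coordinate, the part of the
level-$m$ walk corresponding to the visit $Q_t$ would meet two opposite faces
of $Q_t$.

We now derive two kinds of first moment bounds. In both, we use that for
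$0<z\leq1$ the number of objects of total order at most $h$ is at most
$z^{-h}\sum z^{\text{total order}}$, where the sum may run over any larger
family of objects.

\head{Counting on one scale}
We extract disjoint triples of cubes from $\pi_n=(Q_t)$. Let $S_0=\{Q_0\}$.
Given $S_i$, let $t$ be the last time at which $\pi_n$ visits $S_i$, and let
$S_{i+1}$ consist of the first three distinct cubes visited after time $t$.
Stop if there are fewer than three. These last visit times increase, so the
resulting sets $S_0,\ldots,S_J$ are disjoint.

Write $W=Q_t$, $X=Q_{t+1}$ and $Y=Q_{t+2}$, and let $Z$ be the third cube of
$S_{i+1}$. The walk alternates between $X$ and $Y$ until it reaches $Z$.
Since it is bent, $Y$ touches $W$, and $Z$ touches both $X$ and $Y$. The pairs
$(W,X)$ and $(X,Y)$ have order at most $k$, and so does one of $(X,Z)$ and
$(Y,Z)$. By induction, the indices of the cubes of $S_i$ are within distance
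$3i$ of $Q_0$. The last cube of $\pi_n$ is within distance $3J+2$ of $Q_0$, so
$J\geq\delta N^n/3-1$.

Fix $W$ and the choice between $(X,Z)$ and $(Y,Z)$. The sum of
$z^{\text{total order}}$, for the three pairs, factors over the coordinates.
In one coordinate, the case where $X$ and $Y$ agree contributes $(1+2z)^2$,
and the case where they differ contributes $2z(1+z)^2$. The total is
\[
F(z)=1+6z+8z^2+2z^3.
\]
There are thus at most $6z^{-3k}F(z)^d$ possibilities for $S_{i+1}$, given
$S_i$. The expected number of such sequences with $J$ disjoint open triples is
at most $N^{nd}\bigl(6p^3z^{-3k}F(z)^d\bigr)^J$. With probability bounded away
from zero there is one with $J=\lceil\delta N^n/3-1\rceil$. Letting
$n\to\infty$ gives
\begin{equation} \label{bulk}
6p^3z^{-3k}F(z)^d\geq1\qquad(0<z\leq1).
\end{equation}
With $z=1/w$, this implies (\ref{n3}).

\head{Following a passage across scales}
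A \emph{passage} is a segment of a walk of the form
\[
A,\ B,B',B,B',\ldots,B,B',\ A',
\]
where $B$ and $B'$ have order exactly $k$ and $A,A'\notin\{B,B'\}$. The pair
$B,B'$ occurs one or more times, and we allow $A=A'$.

The walk $\pi_{n_0}$ contains a passage. To see this, divide its steps into
maximal runs that use the same unordered pair of cubes. A run of odd length
and order $k$ gives a passage, unless it is the first or the last run. If
there is no passage, delete all the even runs between the first and last runs.
What remains between them is a $(k-1)$-walk. It touches both the first and the
last cube of $\pi_{n_0}$. By (b), the union of these three sets has diameter
less than $\delta$, a contradiction. The case of at most one run is excluded
in the same way.

Now suppose that $\pi_j$, with $j<n$, has a passage with cubes
$A_j,B_j,B_j',A_j'$. Let $K$ be the set of $k$ coordinates in which $B_j$ and
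$B_j'$ differ. The corresponding segment of $\pi_{j+1}$ consists of one child
of $A_j$, then children of $B_j$ and $B_j'$, and finally one child of $A_j'$.
Its middle part starts in $B_j$ and ends in $B_j'$.

A step between a child of $B_j$ and a child of $B_j'$ changes every coordinate
in $K$. As its order is at most $k$, it changes no others. Each child
therefore has at most one partner on the other side, and consecutive steps of
this kind use the same pair of children. Some maximal run of such steps starts
in $B_j$ and ends in $B_j'$. This run gives a passage of $\pi_{j+1}$.

By induction we obtain quadruples $(A_j,B_j,B_j',A_j')$ of open cubes, for
$n_0\leq j\leq n$, with the following properties.
\begin{itemize}
\item[(i)] $B_j$ and $B_j'$ are neighbors that differ exactly in $K$.
\item[(ii)] $A_j,A_j'\notin\{B_j,B_j'\}$, and the pairs $(A_j,B_j)$ and
$(A_j',B_j')$ have order at most $k$.
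\item[(iii)] Each of $A_j,A_j'$ touches both $B_j$ and $B_j'$.
\item[(iv)] $B_{j+1}$ is a child of $B_j$, and $A_{j+1}$ is a child of $A_j$
or of $B_j$. The same holds for the primed cubes.
\end{itemize}
Property (iii) holds because $\pi_j$ is bent.

\head{Counting across scales}
Given $(B_j,B_j')$, there are $N^{d-k}$ choices for the next pair. The
expected number of nested sequences of open pairs cannot tend to zero, so
$p^2N^{d-k}\geq1$. This implies (\ref{n1}).

To count the choices for the next quadruple, fix the parents of $A_{j+1}$ and
$A_{j+1}'$ in one of four ways. We sum $z^{\text{total order}}$ for the two
pairs in (ii), one coordinate at a time.

In a coordinate of $K$, the indices of $B_{j+1}$ and $B_{j+1}'$ are forced.
By (iii), the index of $A_{j+1}$ is one of these two, and its parent determines
which. The same is true of $A_{j+1}'$. Such a coordinate contributes at most
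$1$.

In a coordinate outside $K$, the cubes $B_{j+1}$ and $B_{j+1}'$ share one of
$N$ indices. The index of $A_{j+1}$ is within one of it and must belong to the
prescribed parent. This contributes at most $1+z$ for the two extreme indices
and at most $1+2z$ for the others, and likewise for $A_{j+1}'$. Such a
coordinate therefore contributes at most
\[
G(z)=2(1+z)^2+(N-2)(1+2z)^2 .
\]
Hence there are at most $4z^{-2k}G(z)^{d-k}$ choices for the next quadruple.

By (iv), $A_{j+1}=A_{j+1}'$ is possible only if this cube is a child of
$A_j=A_j'$. So there is $n_1\in[n_0,n]$ such that the quadruple has three
distinct cubes for $n_0<j\leq n_1$ and four for $n_1<j\leq n$. Up to level
$n_1$ the cubes $A_j$ are nested. They are determined by $A_{n_1}$, for which
there are at most $3^d$ choices given $B_{n_1}$. The expected number of open
sequences satisfying (i)--(iv) is thus at most
\[
C\sum_{n_1=n_0}^{n}\bigl(p^3N^{d-k}\bigr)^{n_1-n_0}
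\bigl(4p^4z^{-2k}G(z)^{d-k}\bigr)^{n-n_1},
\]
with $C$ independent of $n$. This cannot tend to zero. Therefore either
$p^3N^{d-k}\geq1$ or
\begin{equation} \label{junction}
4p^4z^{-2k}G(z)^{d-k}\geq1.
\end{equation}

For $z\leq\frac12$, the first alternative implies the second. Indeed,
$F(z)\leq(1+2z)^3$, so (\ref{bulk}) gives $2pz^{-k}(1+2z)^d\geq1$. Multiply
this by $p^3N^{d-k}\geq1$, and use $(1+2z)^k\leq z^{-k}$ and
$N(1+2z)\leq G(z)$. Thus (\ref{junction}) holds for all $0<z\leq\frac12$.
Since $G(1/w)=R_N(w)/w^2$, it implies (\ref{n2}). \fbox{}

\subsection{Construction of Crossings} \label{sec-suf}

The \emph{reflecting kernel of rate $q\leq\frac12$} on a finite interval of
integers moves to each existing neighbor with probability $q$, and otherwise
stays put. It is symmetric, hence doubly stochastic. Suppose that the current
state is an endpoint with probability $\beta$. Then the probability of moving
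is $u=(2-\beta)q$, and the mean of minus the logarithm of the transition
probability is $g(\beta,u)$. For fixed $q$, both quantities are affine in
$\beta$.

For fixed $u$, the function $g$ decreases in $\beta$ as long as
$q\leq\frac13$. Indeed,
\[
\partial_\beta g=\psi(1-q)-\psi(1-2q)
+\frac{q}{2-\beta}\bigl[\beta\log(1-q)+2(1-\beta)\log(1-2q)\bigr],
\]
and $\psi(1-2q)-\psi(1-q)$ is concave in $q$, zero at $0$ and positive at
$\frac13$.

\head{Proof of Lemma~\ref{suf}}
Let $p=e^{-\kappa d}$. Choose $\kappa'>\kappa$ and $0<\gamma_i<g_i$, for
$i=0,1,2$, such that
\begin{equation} \label{gammas}
\gamma_0\geq2\kappa',\qquad\gamma_0+2\gamma_1\geq4\kappa',\qquad
\gamma_2\geq\kappa'.
\end{equation}
Fix a small $\eta>0$, and put $k=\lfloor(\varphi+\eta)d\rfloor$, $T=d^2$ and
$\ell=2T+1$. The smallness of $\eta$, and all subsequent requirements that $d$
be large, depend only on $M,\varphi,r,\kappa,\kappa'$ and the $\gamma_i$. In
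particular we require $M^{d-k}\geq e^{\gamma_0d}$.

\head{Reduction to bounded subdivisions}
Let $M^h\leq N<M^{h+1}$. Arrange the $N$ parts of a subdivided interval into
$M^{h-1}$ consecutive groups, each with between $M$ and $M^2$ parts. Regard
these groups as the leaves of an $M$-ary tree of intervals. Doing so at every
level yields nested partitions of $[0,1]$ in which each interval has between
$M$ and $M^2$ children. Every $h$-th partition is an $N$-adic one.

A \emph{box of generation $n$} is a product of $d$ intervals from the $n$-th
partition. Neighbors and order are defined through indices, as for cubes.
Declare the boxes of the added generations open independently with probability
$p$. We will find a crossing that survives these extra deletions too. The
children of a box form an array $\prod_i\{1,\ldots,N_i\}$ with
$M\leq N_i\leq M^2$, and we write $V=\prod_iN_i$ for their number. The value of
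$N$ plays no further role.

\head{A chain started from a face}
Fix a box, a set $K$ of $k$ coordinates, and an endpoint of $\{1,\ldots,N_i\}$
for each $i\in K$. A \emph{port} is a child with these prescribed coordinates.
We define a Markov chain $X_0,\ldots,X_T$ on the children, with $X_0$ a uniform
port. Its coordinates move independently by reflecting kernels.

At the first step, the rate is $r$ for $i\in K$ and $s/(2-2/N_i)$ for
$i\notin K$. At step $t\geq2$, every coordinate has rate
$\varphi/(2-\beta_{t-1})$, where $\beta_t$ is the expected fraction of the
coordinates of $X_t$ that are at an endpoint. Denote the resulting symmetric
kernels by $P_1,\ldots,P_T$.

For large $d$ we have
\begin{equation} \label{beta}
\beta_t\leq\min\{b+\eta,1\}\qquad(t\geq1).
\end{equation}
This is trivial if $M=2$. If $M\geq3$, a coordinate outside $K$ stays uniform,
so it is at an endpoint with probability at most $2/M$. For a coordinate in
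$K$, add its distribution to the mirror image of that distribution. The first
entry of this vector is the probability of being at an endpoint. After one
step its largest entry is $1-r$; when $N_i=3$ this uses $r\leq\frac13$. The
later kernels commute with the mirror symmetry and are doubly stochastic, so
they cannot increase the largest entry. This proves (\ref{beta}). For small
$\eta$, it follows inductively that all rates after the first step lie in
$[\varphi/2,\frac13]$.

Call a step \emph{regular} if it changes at most $k$ coordinates and its
transition probability is at most $e^{-\gamma_1d}$, for the first step, or
$e^{-\gamma_2d}$, for a later step. Since $\varphi r+(1-\varphi)s=\varphi$, the
expected number of coordinates changed in any step is at most
$(\varphi+\eta/2)d$. By (\ref{beta}) and the monotonicity of $g$, the mean of
$-\log P_t(X_{t-1},X_t)$ is at least $(g_1-O(\eta))d$ for $t=1$, and at least
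$(g_2-O(\eta))d$ for $t\geq2$. Both random variables are sums of $d$
independent, uniformly bounded terms. For small $\eta$, Hoeffding's inequality
shows that all $T$ steps are regular with probability at least $1-2Te^{-c d}$,
where $c>0$.

Call a port \emph{good} if the chain started there, with the same kernels,
makes only regular steps with probability at least $15/16$. For large $d$, at
least three quarters of the ports are good.

\head{Bridges}
Take two such families of ports in the same box, with kernels $P_t$ and
$P_t'$. Let $x$ be a good port of the first family and $y$ a good port of the
second. Run the chain with kernels
\[
P_1,\ldots,P_T,P_T',\ldots,P_1'
\]
from $x$, conditioned to be at $y$ at time $2T$.

Apart from the first and last steps, the one-dimensional kernels have all
their nontrivial eigenvalues in $[-\frac13,1-c']$, where $c'>0$ depends only on
$M$ and $\varphi$. A product of at least $d$ consecutive one-dimensional
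kernels therefore has entries $(1+O(e^{-c''d}))/N_i$, with $c''>0$. Hence, for
large $d$,
\begin{equation} \label{mix}
\text{all transition probabilities over $d$ or more steps lie in }
\Bigl[\frac1{2V},\frac2V\Bigr].
\end{equation}
The first half of the conditioned chain thus has density at most $4$ with
respect to the unconditioned chain from $x$. By symmetry of the kernels, the
same holds for the second half, read backwards from $y$. Both halves therefore
have only regular steps with probability at least $1-2\cdot4/16=\frac12$. We
condition on this event as well, and call the result the \emph{bridge} from
$x$ to $y$.

\head{Refining a path}
A \emph{path} is a sequence of distinct boxes of one generation, going from
$\{x_1=0\}$ to $\{x_1=1\}$, in which consecutive boxes are neighbors of order
at most $k$. We construct random paths $\Gamma_n$ of generation $n$,
independently of the percolation. The path $\Gamma_0$ consists of the unit
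cube.

Given $\Gamma_n$, call each pair of consecutive boxes a \emph{junction}.
Enlarge the set of coordinates in which the two boxes differ to a set $K$ of
size $k$, by a fixed rule. In the coordinates where they differ, prescribe the
endpoints that face each other. In the rest of $K$, prescribe the endpoint $1$
in both boxes. A common choice of the coordinates outside $K$ then gives one
port in each box, and these ports are neighbors of order at most $k$.

Make this choice uniformly among those for which both ports are good,
independently for different junctions. At least half of the choices qualify,
so
\begin{equation} \label{port}
\text{each choice has probability at most }2e^{-\gamma_0d}.
\end{equation}
Treat the two ends of $\Gamma_n$ as one-sided junctions, with $1\in K$ and
with the port touching the appropriate face of the unit cube.

Every box of $\Gamma_n$ now has two ports. Join them by a bridge,
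independently in different boxes, and erase its loops and repetitions. The
concatenation is the path $\Gamma_{n+1}$. It has at most $\ell$ children in
each box of $\Gamma_n$, and none elsewhere.

\head{The refinement is spread}
We claim that, for every set $S$ of boxes of generation $n+1$,
\begin{equation} \label{spread}
\PP(S\subset\Gamma_{n+1}\mid\Gamma_n)
\leq\bigl(16M\ell\,e^{-\kappa'd}\bigr)^{|S|}.
\end{equation}
We may assume that all parents of elements of $S$ belong to $\Gamma_n$. At the
cost of a factor $\ell^{|S|}$, specify for each element of $S$ a time at which
the bridge in its parent visits it. Call an element together with its time a
\emph{mark}. Marks in the same box must have different times.

Consider a box with $m\geq1$ marks, and condition on its ports. The marked
times cut $[0,2T]$ into $m+1$ gaps, of which the first and last may have
length zero. The \emph{weight} of a gap is the probability that the
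unconditioned chain goes between the prescribed states at its ends by regular
steps. For a gap of length zero, this is the indicator that the two states
agree. By (\ref{mix}), the probability that the bridge respects the marks is
at most $4V$ times the product of the weights.

Discard a longest gap. If its length is at least $d$, its weight is at most
$2/V$. Otherwise $m\geq2d$, so that $V\leq M^{2d}\leq M^m$. In either case,
the probability is at most $(8M)^m$ times the product of the $m$ remaining
weights.

Assign the marks before the discarded gap to the first port, and those after
it to the second. Associate with each mark the adjacent gap on the side of its
port. The weight of this gap is at most
\[
1,\qquad e^{-\gamma_1d},\qquad e^{-\gamma_2d},
\]
according as the mark is $0$, $1$, or at least $2$ steps from its port. To see
this, use regularity for the step next to the mark and sum over the other
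steps, recalling that the kernels are doubly stochastic.

The remaining weights now factor over the junctions, whose choices are
independent. Consider a junction with $\nu\geq1$ marks assigned to its ports.
Pick one of its ports that has a mark, and take the mark closest to that port.
By double stochasticity, the sum of the weight of this mark over all values of
the port is at most $1$. By (\ref{port}), its average is at most
$2e^{-\gamma_0d}$.

Bound the other $\nu-1$ weights as above. Among the corresponding marks, at
most one is $0$ steps from its port, and some number $j\leq2$ are one step
from their ports. By (\ref{gammas}),
\[
\gamma_0+j\gamma_1\geq(2+j)\kappa'\quad(j=0,1,2),\qquad\gamma_2\geq\kappa'.
\]
The average of the product of the $\nu$ weights is therefore at most
$2e^{-\nu\kappa'd}$. Multiplying over boxes and junctions proves
(\ref{spread}).

\head{The second moment}
Let $(\Gamma_n')$ be an independent copy of $(\Gamma_n)$, and put
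$I_n=|\Gamma_n\cap\Gamma_n'|$. Condition on both sequences up to generation
$n$, and on $\Gamma_{n+1}'$. At most $\ell I_n$ boxes of $\Gamma_{n+1}'$ can
belong to $\Gamma_{n+1}$. Summing $(2/p)^{|S|}$ times (\ref{spread}) over all
sets $S$ of such boxes, we find that the conditional mean of $(2/p)^{I_{n+1}}$
is at most
\[
\bigl(1+32M\ell\,e^{-(\kappa'-\kappa)d}\bigr)^{\ell I_n}\leq2^{I_n}
\]
for large $d$, because $\ell=2d^2+1$. Hence $2^{I_n}p^{-(I_1+\cdots+I_n)}$ is
a supermartingale with initial value $2$.

Define a function of the percolation configuration by averaging over the
paths only:
\[
Z_n=\EE_\Gamma\Bigl[\,\prod_{j=1}^np^{-|\Gamma_j|}\,
{\bf 1}\{\text{all boxes of $\Gamma_j$ are open}\}\Bigr].
\]
Then $\EE Z_n=1$ and $\EE Z_n^2=\EE\,p^{-(I_1+\cdots+I_n)}\leq2$. By the
Cauchy--Schwarz inequality, $\PP(Z_n>0)\geq\frac12$ for every $n$.

If $Z_{hn}>0$, then $\C^n$ contains a connected set joining $\{x_1=0\}$ to
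$\{x_1=1\}$. The latter events decrease in $n$, and on their intersection
$\C$ contains such a set, by compactness. Thus $\theta(p)\geq\frac12$.
\fbox{}

\end{document}
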